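# The Forecast Error of Prediction Markets with Wealth Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the forecast error of a prediction market in which traders with general risk-averse utilities trade repeatedly with an automated market maker. Trades at wrong prices move wealth between such traders, which permanently shifts the price at which the market settles. For $N$ traders drawn from a population with a stable competitive price, we show that *every* market maker with worst-case loss $B$ and price impact $1/b$ has time-averaged prices within $O(B/N+1/b+1/\sqrt N)$ of that price, however it updates its quotes. For a cost function with liquidity $b$, the limiting price has error $O(b/N+1/b)$. We prove a matching lower bound for Kelly bettors with unbiased beliefs. Thus a market with fixed liquidity does not approach the truth as the crowd grows, and the optimal liquidity and subsidy are of order $\sqrt N$. Finally, we show that letting liquidity grow as the square root of trading volume attains the optimal error $O(1/\sqrt N)$, with constant worst-case loss and without knowledge of $N$.

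## 1 Introduction

A prediction market sells securities that pay a dollar if an event occurs, and its prices are read as probabilities. Many such markets are run by an automated market maker, such as the logarithmic market scoring rule (LMSR) [10], whose losses subsidize the forecast. The operator must decide how much liquidity to offer and how much money to risk. Both decisions turn on how close the resulting price will be to the truth.

Dudík, Lahaie, Rogers, and Vaughan [7] answered this question for traders with exponential utility. They split the error into sampling error, market-maker bias, and convergence error. With $N$ traders and liquidity $b$, the bias is of order $b/N$, and convergence slows as $b\to0$. In their model a patient operator obtains accuracy almost for free: the limiting error vanishes as $N$ grows for any fixed $b$, and a small $b$ needs only a small subsidy.

Exponential utility [3, 7], like the risk measures of Frongillo and Reid [9], makes demand independent of wealth. Other standard models of betting, including the Kelly criterion, do not. A trader who happens to buy cheaply becomes richer and bets more from then on. Hicks [11] called this *false trading*. It makes the limiting price depend on the whole history, so that it is no longer the minimizer of a fixed potential.

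This paper determines the size of the resulting error and shows that it changes the design advice. Our contributions are the following.

1. We prove an error bound for general smooth risk-averse utilities and for every market maker, in terms of its worst-case loss, spread, and price impact alone. The bound holds from any initial price and for all time. It assumes a classical stability condition, which every mixture of exponential and constant relative risk aversion (CRRA) traders satisfies.

2. We show that the limiting error of a smooth cost-function market is $O(b/N+1/b)$, and that both terms are necessary. The second term is due to false trading and does not decrease with $N$. A fixed LMSR is therefore an inconsistent estimator, even with unbiased Kelly bettors.

3. We show that a market maker whose liquidity grows as the square root of volume has error $O(1/\sqrt N)$ and constant worst-case loss. On the same population, a fixed cost function needs a worst-case loss of $\Omega(\sqrt N)$ to match this.

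The closest earlier result is due to Keisler [13]. He studied a large exchange economy in which a market maker moves prices by $N^{-\lambda}$ times each trade, with $0<\lambda<1$, and proved under a stability assumption that prices approach a competitive equilibrium. His is a limit theorem for one price rule. We obtain sharp rates, lower bounds, and a guarantee for all price rules with bounded loss and small price impact. Frongillo, Della Penna, and Reid [8] relate stationary prices to competitive prices when each trade comes from a newly drawn trader, so that past gains play no role.

For repeated trade with wealth effects, Sethi and Vaughan [23] proved that binary markets converge, and observed numerically that the limit is near a weighted average of beliefs. Yu, Gao, Wu, and Wang [25] proved convergence to a Pareto-optimal allocation in greater generality. They also showed that the trading order matters little in large CRRA populations and proposed a heuristic price formula. Huang, Wang, and Wang [12] treat two traders facing a constant-function market maker. To our knowledge, none of these works bounds the distance from the competitive price.

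Volume-dependent liquidity was developed by Othman and Sandholm [20], Li and Vaughan [14], and Abernethy et al. [2], on axiomatic grounds. Nueve et al. [19] learn the liquidity online and list its relation to information aggregation as future work. Our adaptive market maker is a variant of the perspective market of [2]. What is new is the growth rate it should use and the proof that it forecasts optimally.

## 2 Preliminaries

There are $K$ outcomes and one security for each. Let $\mathcal M$ be the probability simplex and $\mathcal M^\circ$ its relative interior. Let $\Pi$ be the orthogonal projection onto $\mathcal T=\{y:\mathbf 1\cdot y=0\}$. Norms are Euclidean. We write $a\lesssim b$ for $a=O(b)$ and $a\asymp b$ when $a/b$ lies between two positive constants. The letter $c$ denotes a positive constant that may change from line to line.

**Market makers.** After round $t\ge0$, the market maker quotes a price $\mu^t\in\mathcal M$. It also posts a convex payment rule $\mathrm{pay}_t:\mathbb R^K\to\mathbb R$ with
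$$\mathrm{pay}_t(0)=0,\qquad \mathrm{pay}_t(d+a\mathbf 1)=\mathrm{pay}_t(d)+a .$$
Both may depend arbitrarily on the past, but not on who arrives next. A trader who buys the bundle $d$ receives the net payoff vector $r=d-\mathrm{pay}_t(d)\mathbf 1$. Let $X_t$ be the sum of the net payoff vectors of the first $t$ rounds.

**Definition 2.1.** The market maker has *worst-case loss* at most $B$ if $X_t\le B\mathbf 1$ for every sequence of trades. It has *spread* $\varepsilon_t$ and *liquidity* $b_t$ if, for a fixed constant $L$,
$$\|g-\mu^t\|\le L\big(\varepsilon_t+\|d\|/b_t\big)\qquad\text{for all } d \text{ and all } g\in\partial\,\mathrm{pay}_t(d). \tag{1}$$
Here $\varepsilon_t\in[0,1]$ is nonincreasing, $b_t\ge1$ is nondecreasing, and both are determined by round $t$.

We always assume that the worst-case loss is finite.

**Example 2.2 (Cost functions [1]).** Let $C$ be convex, with a Lipschitz gradient taking values in $\mathcal M^\circ$, and with bounded worst-case loss. Put $C_b(s)=bC(s/b)$. If $s$ is the vector of shares sold so far, the market maker quotes $\nabla C_b(s)$ and charges $C_b(s+d)-C_b(s)$. Its worst-case loss is proportional to $b$. For $b\ge1$ it has spread $0$ and liquidity $b$. The LMSR is the case $C(s)=\log\sum_k e^{s_k}$.

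**Basic model.** A trader of type $\theta$ has a belief $\pi_\theta\in\mathcal M^\circ$ and a utility $u_\theta$ for net gains. The utility is defined on an open interval that contains $0$ and is unbounded above. We assume that $u_\theta''<0$, that $u_\theta'$ maps onto $(0,\infty)$, and, as a normalization, that $u'_\theta(0)=1$.

Types range over a compact metric space $\Theta$. The belief $\pi_\theta$ is continuous in $\theta$. The inverse marginal utility $h_\theta=(u_\theta')^{-1}$ and its first two derivatives are jointly continuous in $\theta$ and their argument. This covers exponential and CRRA utilities whose parameters and initial wealth vary over compact sets. A *Kelly bettor* with unit wealth has $u(x)=\log(1+x)$.

A trader's *holdings* $x\in\mathbb R^K$ are the sum of her net payoffs, initially $0$. Her expected utility and her *marginal price* are
$$U_\theta(x)=\sum_k\pi_{\theta,k}\,u_\theta(x_k),\qquad q_\theta(x)=\frac{\nabla U_\theta(x)}{\mathbf 1\cdot\nabla U_\theta(x)} .$$

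The $N$ traders have independent types drawn from a distribution on $\Theta$, called the *population*. We use the dynamics of [7, 9]: in each round a uniformly random trader makes the trade that maximizes her expected utility. Trading continues forever.

## 3 A Decomposition of Error

With wealth effects, many prices support an efficient allocation, so the benchmark must include budget constraints. Let $z_\theta(p)$ maximize $U_\theta(x)$ subject to $p\cdot x=0$, and let $\bar z(p)=\mathbb E\,z_\theta(p)$.

**Definition 3.1 (Stable competitive price).** A price $\bar\mu\in\mathcal M^\circ$ is *competitive* if $\bar z(\bar\mu)=0$. It is *stable* if for some $\sigma>0$,
$$(p-\bar\mu)\cdot\bar z(p)\le-\sigma\|p-\bar\mu\|^2\qquad\text{for all }p\in\mathcal M^\circ .$$

This is a quantitative form of the weak axiom used in the stability theory of Arrow and Hurwicz [4]. For $K=2$ it says only that the competitive price is unique and that demand has nonzero slope there. For any $K$, it follows from a version of the law of demand due to Mitjushin and Polterovich [17] and Quah [22].

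**Proposition 3.2.** *Suppose each type either has exponential utility, or has a utility defined on $(-w,\infty)$, with $w$ bounded over types, whose relative risk aversion $-(x+w)u''(x)/u'(x)$ varies by less than $4$. Then the population has a stable competitive price.*

From now on the population has a stable competitive price $\bar\mu$. Implicit constants depend only on $K,\Theta,\bar\mu,\sigma$, and $L$, unless we say otherwise.

For Kelly bettors with equal wealth, $\bar\mu$ is the mean belief [5, 24], so it equals the true distribution when beliefs are unbiased. It also equals the truth for the exponential traders of [7] with unbiased natural parameters. For other utilities, $\bar\mu$ can differ from the mean belief [15, 24]. That gap does not depend on the market maker, and we measure error from $\bar\mu$.

Write $z_\theta=z_\theta(\bar\mu)$, and define $\lambda_\theta>0$ by $\nabla U_\theta(z_\theta)=\lambda_\theta\bar\mu$. Using the welfare weights of Negishi [18], define a trader's *gain* and *misallocation* by
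$$m_\theta(x)=\frac{U_\theta(x)-U_\theta(z_\theta)}{\lambda_\theta},\qquad \ell_\theta(x)=\bar\mu\cdot x-m_\theta(x).$$
The gain compares her utility with what she would get at the competitive price, and it never decreases when she trades. The misallocation is a Bregman divergence from $z_\theta$, so it is convex and nonnegative. The next lemma is the Slutsky equation with an error term that holds globally.

**Lemma 3.3.** *There are a symmetric positive definite operator $S_\theta$ on $\mathcal T$ and a vector $\kappa_\theta\in\mathcal T$, both continuous in $\theta$, and a constant $r_0>0$, such that, omitting $\theta$:*

1. *$\ell(x)\gtrsim\min\{\|x-z\|,\|x-z\|^2\}$ for all $x$, and $\ell(x)\lesssim\|x-z\|^2$ if $\|x-z\|\le r_0$ or $x=0$.*
2. *$\|q(x)-\bar\mu\|^2\lesssim\ell(x)$ for all $x$.*
3. *$\Pi(x-z)=\kappa\,m(x)-S\,(q(x)-\bar\mu)+O(\ell(x))$ for all $x$.*
4. *The derivative of $\Pi z_\theta(\cdot)$ at $\bar\mu$ is $-(S_\theta+A_\theta)$, where $A_\theta=\kappa_\theta z_\theta^\top$.*

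Suppose the market has settled at a price $\mu^\infty$ equal to every trader's marginal price. Summing part 3 over traders gives
$$\Big(\sum_iS_i\Big)(\mu^\infty-\bar\mu)=\underbrace{\Pi\sum_iz_i}_{\text{sampling error}}-\underbrace{\Pi X_\infty}_{\text{market-maker bias}}+\underbrace{\sum_i\kappa_i\,m_i(x_i)}_{\text{false-trading error}}+O\Big(\sum_i\ell_i(x_i)\Big).$$
The first two terms correspond to those of [7]. The vector $\kappa_i$ measures how trader $i$'s bets respond to her wealth, and it is zero under exponential utility. The third term is the subject of this paper.

## 4 Accuracy from Bounded Loss and Liquidity

Let $v=\mathbb E\|z_\theta\|$ be the mean size of a competitive position, and put
$$\eta_t=\varepsilon_t+v/b_t+1/b_t^2 .$$

**Theorem 4.1 (General Error Bound).** *For every market maker with worst-case loss at most $B$, spread $\varepsilon_t$, and liquidity $b_t$, and for every $t\ge0$,*
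$$\mathbb E\,\Big\|\frac1N\sum_{s=t}^{t+N-1}\mu^s-\bar\mu\Big\|\;\lesssim\;\frac BN+\frac1{\sqrt N}+\frac1N\sum_{s=0}^{N-1}\mathbb E\,\eta_s .$$
*If $\mu^t$ converges almost surely, its limit satisfies the same bound.*

The theorem assumes no relation between successive quotes. The average price is already accurate over the first $N$ trades, and no amount of later trading spoils it. The term $1/\sqrt N$ is unavoidable, since it is the minimax error for estimating a mean belief from $N$ samples.

The proof, in Appendix B, has two stages. First, stability implies that a market maker quoting far from $\bar\mu$ loses money to new traders, when holdings are valued at $\bar\mu$. Returning traders can hand back no more than their misallocation. Bounded loss therefore limits the squared errors of the quotes, much as it limits regret in online learning [6].

That argument alone yields only the square root of the claimed bound. The second stage shows that the wealth transfers cancel to first order. Since gains never decrease and their sum is at most $B$, each trader's gain is essentially fixed by the price at her first trade. The market maker's bounded inventory then forces the *signed* sum of these price errors to be small. This cancellation resembles iterate averaging in stochastic approximation [21], with the traders' holdings doing the averaging.

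## 5 Fixed Liquidity

**Theorem 5.1 (Upper Bound for Cost Functions).** *For every $C$ as in Example 2.2 and every $b>0$, the price converges almost surely to a limit $\mu^\infty$, and*
$$\mathbb E\|\mu^\infty-\bar\mu\|\lesssim b/N+1/b ,$$
*with a constant that also depends on $C$.*

Both terms are needed, even for the traders whose competitive price is exactly the mean belief.

**Theorem 5.2 (Lower Bound for Cost Functions).** *Let $K=2$, let $C$ be as in Example 2.2, and suppose $s\mapsto C(s,0)$ has a continuous positive second derivative. There are populations $\mathcal P_1,\mathcal P_2$ of Kelly bettors with unit wealth, and constants $c,c_0,N_0>0$, all depending only on $C$, such that for $N\ge N_0$:*

1. *Under $\mathcal P_1$, we have $\mathbb E\|\mu^\infty-\mathbb E\pi_\theta\|\ge c\min\{1,1/b\}$ whenever $0<b\le c_0\sqrt N$.*
2. *Under $\mathcal P_2$, we have $\mathbb E\|\mu^\infty-\mathbb E\pi_\theta\|\ge c\min\{1,b/N\}$ for all $b>0$.*

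*Hence the larger of the two errors is $\Theta(\min\{1,\;b/N+1/b\})$.*

The population $\mathcal P_1$ consists of a few confident optimists and a crowd that is slightly pessimistic. The optimists move the price against themselves, and the crowd profits from the fluctuations. Wealth flows from one group to the other at order $1/b$ per trader, and the limiting price is a wealth-weighted average of beliefs.

Two conclusions of the exponential model are thus reversed. For fixed $b$, the error does not vanish as $N\to\infty$. As $b\to0$, the error stays bounded away from zero. The rate $1/\sqrt N$ is attained on both populations exactly when $b\asymp\sqrt N$.

## 6 Adaptive Liquidity

Choosing $b\asymp\sqrt N$ requires knowing $N$ and risking a loss of order $\sqrt N$. Both requirements disappear if traders pay for the liquidity as it grows.

Let $C$ be the LMSR, and start from $s=0$ and $b=b_0$. In state $(s,b)$, the *square-root market maker* quotes $\nabla C_b(s)$ and charges
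$$\mathrm{pay}(d)=C_{b'}(s+d)-C_b(s),\qquad b'=b+\|\Pi d\|/b .$$
It then moves to the state $(s+d,b')$. Each trade raises $b^2$ by about $2\|\Pi d\|$, so liquidity grows as the square root of volume. The rule uses neither $N$ nor the identities of the traders.

**Theorem 6.1 (Optimal Accuracy at Constant Loss).** *Suppose that beliefs are not almost surely equal, and that $b_0$ exceeds a constant depending only on the population. The square-root market maker has worst-case loss at most $b_0\log K$. For every $N$, its price converges almost surely, and*
$$\mathbb E\|\mu^\infty-\bar\mu\|=O(1/\sqrt N).$$
*The same bound holds for the average price over any $N$ consecutive rounds. The constant depends only on the population.*

This theorem applies to the population $\mathcal P_1$ constructed for any $C$. On that population, Theorem 5.2 shows that $C_b$ needs $b=\Omega(\sqrt N)$, and hence a worst-case loss of $\Omega(\sqrt N)$, to reach the same accuracy.

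## 7 Conclusion

When demand depends on wealth, liquidity protects the forecast from the wealth transfers caused by price fluctuations. Bounded loss and small price impact are enough for accuracy, and the right amount of liquidity is the square root of the size of the market. An adaptive market maker can have the traders finance it.

Our traders are myopic and keep their beliefs fixed, and our markets are complete. We have not tracked the dependence on $K$. The lower bound concerns smooth cost functions of fixed shape, and we have not proved it for shapes that vary with $N$. Populations without a stable competitive price, and traders who learn from prices, remain open.

## A Proofs and Additional Results for Sections 2 and 3

### A.1 Demand and Optimal Trades

Let $z_\theta(p,\omega)$ maximize $U_\theta$ subject to $p\cdot x=\omega$. Its coordinates are $h_\theta(\lambda p_k/\pi_{\theta,k})$, where $\lambda>0$ is determined by the budget. Put $\omega_0=\frac12\min_\theta|h_\theta(2)|>0$. By the implicit function theorem, $z_\theta(p,\omega)$ has two derivatives in $(p,\omega)$. They are uniformly bounded when $|\omega|\le\omega_0$ and $p$ lies in a compact subset of $\mathcal M^\circ$.

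**Lemma A.1.** *If $|\omega|\le\omega_0$ and $\|z_\theta(p,\omega)\|\le M$, then $p$ lies in a compact subset of $\mathcal M^\circ$ that depends only on $M$.*

*Proof.* We have $\lambda p_k\ge\pi_{\theta,k}u_\theta'(M)$ for every $k$, so it suffices to bound $\lambda$. If $\lambda\ge4$, then each $k$ has either $p_k\le\lambda^{-1/2}$ or demand at most $h_\theta(2)\le-2\omega_0$. Thus $-\omega_0\le\omega\le-2\omega_0+K\lambda^{-1/2}(M+2\omega_0)$, which bounds $\lambda$. ∎

A trader chooses her net payoff from $\{r:\mathrm{pay}_t(r)\le0\}$. This set is closed and convex, contains $0$, and is bounded above because the loss is bounded. Hence an optimum exists in the closure of her domain, and it is unique by strict concavity. It is not on the boundary, because moving from there toward her current holdings has infinite marginal utility.

Her new holdings $x'=x+r$ therefore satisfy $\mathrm{pay}_t(r)=0$ and $q(x')\in\partial\,\mathrm{pay}_t(r)$. From (1) we obtain
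$$\|q(x')-\mu^t\|\lesssim\varepsilon_t+\|r\|/b_t,\qquad |\mathrm{pay}_t(d)-\mu^t\cdot d|\lesssim\|d\|\big(\varepsilon_t+\|d\|/b_t\big). \tag{2}$$

### A.2 Proof of Lemma 3.3

The function $\ell$ and its gradient vanish at $z$. Its Hessian is bounded above and below on a ball of uniform radius $r_0$ around $z$, and on the segment from $0$ to $z$. Convexity gives linear growth outside the ball, which proves part 1. Part 2 holds inside the ball because $q$ is Lipschitz there, and outside it because $q$ is bounded.

For part 3, let $y=x-z$, $\delta=q(x)-\bar\mu$, and $\tau_k=-u'(z_k)/u''(z_k)$. Inside the ball, take logarithms in $\nabla U(x)=\lambda e^aq(x)$, which defines the scalar $a$. Up to errors $O(\|y\|^2)$, we obtain
$$-y_k/\tau_k=a+\delta_k/\bar\mu_k,\qquad m(x)=\bar\mu\cdot y .$$
Eliminating $a$ gives
$$y=\frac{\tau}{\bar\mu\cdot\tau}\,m(x)-\Big[\operatorname{diag}\Big(\frac{\tau_k}{\bar\mu_k}\Big)-\frac{\tau\tau^\top}{\bar\mu\cdot\tau}\Big]\delta+O(\|y\|^2). \tag{3}$$
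Let $\kappa=\Pi\tau/(\bar\mu\cdot\tau)$, and let $S$ be $\Pi$ times the bracketed matrix, restricted to $\mathcal T$. By Cauchy–Schwarz, that matrix is positive semidefinite with kernel spanned by $\bar\mu\notin\mathcal T$. So $S$ is positive definite. Outside the ball, each of $\|y\|$, $\|\delta\|$, and $|m|\le\|y\|+\ell$ is $O(\ell)$, so part 3 holds there too.

For part 4, apply part 3 to $x=z_\theta(\bar\mu+\delta)$. Here $\ell(x)=O(\|\delta\|^2)$, and the budget constraint gives $m(x)=-\delta\cdot z+O(\|\delta\|^2)$. ∎

### A.3 Proof of Proposition 3.2

The derivation of (3) and of part 4 is valid at any $p\in\mathcal M^\circ$. For nonzero $\delta\in\mathcal T$, put $a=\delta\cdot\tau/(p\cdot\tau)$ and $y_k=\delta_k/p_k-a$. Then $\sum_kp_k\tau_ky_k=0$, and
$$-\delta\cdot Dz_\theta(p)\,\delta=\sum_kp_k\tau_ky_k^2+a\,\delta\cdot z_\theta(p).$$
For exponential utility, $\tau$ is constant, so $a=0$ and the expression is positive.

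Otherwise let $\gamma_k=(z_k+w)/\tau_k$ be the relative risk aversion in outcome $k$, and let $\gamma_*=\min_k\gamma_k$. Since $\delta\cdot\mathbf 1=0$, the expression equals
$$\sum_kp_k\tau_k\big[y_k^2+(\gamma_k-\gamma_*)\,a\,y_k+\gamma_ka^2\big].$$
This is positive because $(\gamma_k-\gamma_*)^2<4\gamma_k$. So $D\bar z$ is negative definite on $\mathcal T$ at every price.

Demand is bounded below: by $-w$ in the second case, and in the exponential case because $u$ is bounded above and $U(z)\ge U(0)$. Thus $\bar z$ is continuous and bounded below, satisfies $p\cdot\bar z(p)=0$, and tends to infinity in norm at the boundary by Lemma A.1. Every such function has a zero $\bar\mu$ [16, Proposition 17.C.1].

For a unit vector $\delta\in\mathcal T$, the function $s\mapsto-\delta\cdot\bar z(\bar\mu+s\delta)$ is increasing, with slope at least $c$ near $0$. Since $\mathcal M$ is bounded, it is at least $\sigma s$ throughout, for some $\sigma>0$. ∎

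## B Proof of Theorem 4.1

A trader *enters* in her first round and *returns* in her later rounds. Let $n_t$ be the number who have entered by round $t$, and let $f_t=1-n_t/N$. Let $T_j$ be the round of the $j$th entry, with $T_0=0$. Sums over $i$ range over traders who have entered.

We write $\mathbb E_t$ for expectation given the first $t$ rounds, which reveal only the types of those traders. Put $\Delta H_t=H_{t+1}-H_t$, $\delta_t=\mu^t-\bar\mu$, and
$$R=B+\sqrt N+\sum_{t<N}\mathbb E\,\eta_t .$$
We must bound the error by $O(R/N)$, and we may assume that $N$ exceeds a constant.

Round $t+1$ is an entry with conditional probability $f_t$. So for every nonnegative adapted process $H$,
$$\mathbb E\sum_tf_tH_t=\mathbb E\sum_{j=1}^NH_{T_j-1}. \tag{4}$$
Since $\eta_t$ is nonincreasing and $\mathbb E_tf_{t+jN}\le e^{-j}$, we also have $\mathbb E\sum_tf_t\eta_t\lesssim R$.

### B.1 A Single Trade

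Suppose the trader in round $t+1$ moves from $x$ to $x'=x+r$. Let $q'=q(x')$ and $\ell^+=\ell(x')$. Let $\ell^-=\ell(x)$ if she returns, and $\ell^-=0$ if she enters.

**Lemma B.1.**

1. *$\|q'-\mu^t\|\lesssim\ell^-+\ell^++\varepsilon_t+b_t^{-2}+\mathbf 1\{\text{she enters}\}\,\|z\|/b_t$.*
2. *If she returns, then $\bar\mu\cdot r\ge c\|\delta_t\|^2-O(\ell^-+\eta_t)$.*
3. *If she enters, then $m(x')\ge-z\cdot\delta_t-O(\|\delta_t\|^2+\varepsilon_t+\|z\|/b_t)$.*
4. *If she enters, then on average over her type, $\mathbb E[\bar\mu\cdot r]\ge c\|\delta_t\|^2-O(\eta_t)$.*

*Proof.* Part 1 is trivial if $\ell^-+\ell^+\ge1$. Otherwise Lemma 3.3 gives $\|r\|\lesssim\sqrt{\ell^-}+\sqrt{\ell^+}$, with an extra term $\|z\|$ for an entrant. Now apply (2) and the arithmetic–geometric mean inequality.

For part 2, her gain does not decrease, so $\bar\mu\cdot r\ge\ell^+-\ell^-$. By Lemma 3.3 and part 1,
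$$\|\delta_t\|^2\lesssim\|q'-\bar\mu\|^2+\|q'-\mu^t\|\lesssim\ell^++\ell^-+\eta_t .$$
Combining the two inequalities proves the claim.

For part 3, she could buy $z$, at the cost $a=z\cdot\delta_t+O(\varepsilon_t+\|z\|/b_t)$. If $\sqrt K|a|\le r_0$, then
$$m(x')\ge m(z-a\mathbf 1)=-a-\ell(z-a\mathbf 1)\ge-a-O(a^2),$$
which suffices. Otherwise $\|\delta_t\|^2+\varepsilon_t+\|z\|/b_t\gtrsim1$, and we use $m(x')\ge m(0)\ge-O(1)$.

For part 4, note that $r=x'$ and $\bar\mu\cdot x'\ge m(0)\ge-O(1)$. We may therefore assume that $\varepsilon_t+1/b_t$ is below any fixed constant.

Fix a constant $M$, and suppose that $\bar\mu\cdot x'\le M$. Then $\ell(x')\le M+O(1)$, so $x'$ is bounded. Moreover $x'=z_\theta(q',q'\cdot x')$, and (2) gives
$$\|q'-\mu^t\|+|q'\cdot x'|=O(\varepsilon_t+\|x'\|/b_t), \tag{5}$$
with a constant depending on $M$.

Take $M=1$ first. By Lemma A.1 there is a compact set $P\subset\mathcal M^\circ$ such that, whenever $\mu^t\notin P$, every type has $\bar\mu\cdot x'>1\ge\|\delta_t\|^2/2$. This settles the case $\mu^t\notin P$.

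If $\mu^t\in P$, take $M=\max_{\theta,\,p\in P}\bar\mu\cdot z_\theta(p)$. A type with $\bar\mu\cdot x'>M$ has $\bar\mu\cdot x'\ge\bar\mu\cdot z_\theta(\mu^t)$. For any other type, (5) and the Lipschitz continuity of demand give $\|x'-z_\theta(\mu^t)\|\lesssim\varepsilon_t+\|x'\|/b_t$. As $b_t$ is large, this implies
$$\|x'-z_\theta(\mu^t)\|\lesssim\varepsilon_t+(\|z_\theta\|+\|\delta_t\|)/b_t .$$
Stability gives $\bar\mu\cdot\bar z(\mu^t)=-\delta_t\cdot\bar z(\mu^t)\ge\sigma\|\delta_t\|^2$. Averaging over types, we get
$$\mathbb E[\bar\mu\cdot x']\ge\sigma\|\delta_t\|^2-O(\varepsilon_t+v/b_t+\|\delta_t\|/b_t)\ge\tfrac\sigma2\|\delta_t\|^2-O(\eta_t).\qquad∎$$

### B.2 Squared Errors

Define
$$\Lambda_t=\sum_i\ell_i(x_i),\qquad D_t=B-\bar\mu\cdot X_t,\qquad\Phi_t=\Lambda_t+D_t=B-\sum_im_i(x_i).$$
Since $B\mathbf 1-X_t\ge0$ and $\bar\mu$ is interior, we have $D_t\ge0$ and $\|X_t\|\lesssim B+D_t$. Since $m_i(x_i)\ge m_i(0)$, we have $\Phi_t\le B+O(N)$ deterministically.

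**Lemma B.2.** *We have $\mathbb E\sum_tf_t\|\delta_t\|^2\lesssim R$, and $\mathbb E\,\Phi_T\lesssim R$ for every finite stopping time $T$.*

*Proof.* A returning trader does not increase $\Phi$. Also $\mathbb E z_\theta=0$ and $\mathbb E_t\ell^-=\Lambda_t/N$. So Lemma B.1 gives
$$\mathbb E_t\Delta\Phi_t\le O\big(f_t(\|\delta_t\|^2+\eta_t)\big),\qquad\mathbb E_t\Delta D_t\le-c\|\delta_t\|^2+O(\eta_t+\Lambda_t/N).$$
Put $\Psi_t=\Phi_t+a_1f_tD_t$. Since $f_{t+1}\le f_t$ and $D_{t+1}\ge0$, there are constants $a_1,a_2$ such that
$$\mathbb E_t\Delta\Psi_t\le-f_t\|\delta_t\|^2+a_2f_t\Lambda_t/N+O(f_t\eta_t).$$

Let $w_t=(1-a_2/N)^{n_t}$, which lies in $[e^{-2a_2},1]$ for $N\ge2a_2$. An entry occurs with probability $f_t$. It lowers $w_t$ by $a_2w_t/N$ and leaves $\Psi_{t+1}\ge\Lambda_{t+1}\ge\Lambda_t$. This cancels the term involving $\Lambda_t$:
$$\mathbb E_t[w_{t+1}\Psi_{t+1}]\le w_t\Psi_t-w_tf_t\|\delta_t\|^2+O(f_t\eta_t).$$
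Both claims follow by summation and optional stopping, since $\Psi\ge\Phi\ge0$ is bounded and $\Psi_0=O(B)$. ∎

### B.3 Wealth Transfers

Let $\delta^{(i)}$ be the error of the quote at which trader $i$ entered. Let $S=\mathbb E S_\theta$ and $A=\mathbb EA_\theta$, and define
$$Y_t=\sum_i\delta^{(i)},\qquad Q_t=\sum_iS_i\big(q_i(x_i)-\bar\mu\big),\qquad e_t=Q_t+AY_t .$$
All three processes have bounded increments.

The four sums
$$\sum_iz_i,\qquad\sum_iz_i\cdot\delta^{(i)},\qquad\sum_i(A_i-A)\delta^{(i)},\qquad\sum_i(S_i-S) \tag{6}$$
are martingales in $t$, each with at most $N$ nonzero increments, all bounded. By Doob's inequality, the supremum over time of the norm of each has expectation $O(\sqrt N)$.

**Lemma B.3.** *$\mathbb E\|e_T\|\lesssim R$ for every finite stopping time $T$.*

*Proof.* Let $\rho_i=m_i(x_i)+z_i\cdot\delta^{(i)}$, evaluated at time $T$. Gains never decrease, so part 3 of Lemma B.1 bounds $\rho_i$ from below at all times after entry. By (4) and Lemma B.2, the negative parts of the $\rho_i$ have expected sum $O(R)$. On the other hand,
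$$\sum_i\rho_i\le B+\sum_iz_i\cdot\delta^{(i)} .$$
Hence $\mathbb E\sum_i|\rho_i|\lesssim R$.

Summing part 3 of Lemma 3.3 over traders gives
$$e_T=\Pi\sum_iz_i-\Pi X_T+\sum_i\kappa_i\rho_i-\sum_i(A_i-A)\delta^{(i)}+O(\Lambda_T).$$
Every term on the right has expected norm $O(R)$. ∎

### B.4 Signed Errors

A trade replaces the trader's term in $Q$, if she has one, by $S_i(q'-\bar\mu)$. Therefore
$$\mathbb E_t\Delta Q_t=S\delta_t-Q_t/N+\xi_t, \tag{7}$$
where
$$\xi_t=\frac1N\sum_i(S_i-S)\,\delta_t+\mathbb E_t\big[S_\theta(q'-\mu^t)\big]$$
and $\theta$ is the type of the arriving trader. Since $\mathbb E_t\ell^+=\mathbb E_t\Delta\Lambda_t+\Lambda_t/N$, part 1 of Lemma B.1 gives
$$\|\xi_t\|\lesssim\frac1N\Big\|\sum_i(S_i-S)\Big\|+\eta_t+\frac{2\Lambda_t}N+\mathbb E_t\Delta\Lambda_t .$$
It follows that
$$\mathbb E\sum_sf_s\|\xi_s\|\lesssim R,\qquad\mathbb E\sum_{s=t}^{t+N-1}\|\xi_s\|\lesssim R\quad\text{for all }t. \tag{8}$$
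For the first bound, use (4), (6), and Lemma B.2, together with
$$\Lambda_{T_j-1}\le\Lambda_{T_j},\qquad\sum_sf_s\Delta\Lambda_s=\frac1N\sum_j\Lambda_{T_j}.$$
For the second, use (6), Lemma B.2, the monotonicity of $\eta_s$, and the telescoping of $\Delta\Lambda_s$.

**Lemma B.4.** *$\mathbb E\|Y_T\|\lesssim R$ and $\mathbb E\|Q_T\|\lesssim R$ for every finite stopping time $T$.*

*Proof.* Stability and part 4 of Lemma 3.3 give $y\cdot(S+A)y\ge\sigma\|y\|^2$ on $\mathcal T$. Hence $S+fA=(1-f)S+f(S+A)$ has a uniformly bounded inverse for $f\in[0,1]$. The operator $J(f)=f(S+fA)^{-1}$ is therefore Lipschitz in $f$, with $\|J(f)\|\lesssim f$. Write $J_s=J(f_s)$.

We have $\mathbb E_s\Delta Y_s=f_s\delta_s$. With (7), this gives $\mathbb E_s\Delta e_s=(S+f_sA)\delta_s-Q_s/N+\xi_s$. Eliminating $\delta_s$ yields
$$\mathbb E_s[\Delta Y_s-J_s\Delta e_s]=J_s(Q_s/N-\xi_s).$$
Thus
$$Y_t=\sum_{s<t}J_s\Delta e_s+\sum_{s<t}J_s(Q_s/N-\xi_s)+Z_t$$
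for a martingale $Z$. Its increments have conditional second moment $O(f_s)$, so $\mathbb E\sup_t\|Z_t\|\lesssim\sqrt N$.

The operator $J_s$ changes only at entries, and then by $O(1/N)$. Summation by parts bounds the first sum by a constant times $\|e_t\|+\frac1N\sum_j\|e_{T_j}\|$. Using $\|Q_s\|\lesssim\|e_s\|+\|Y_s\|$, we obtain
$$\|Y_t\|\lesssim\|e_t\|+\Xi+\frac1N\sum_{s<t}f_s\|Y_s\|, \tag{9}$$
where
$$\Xi=\frac1N\sum_{j=1}^N\|e_{T_j}\|+\sum_sf_s\Big(\frac{\|e_s\|}N+\|\xi_s\|\Big)+\sup_s\|Z_s\| .$$
By (4), (8), Lemma B.3, and the bounded increments of $e$, we have $\mathbb E\,\Xi\lesssim R$.

The process $Y$ changes only at entries. So (9) at $t=T_n$, together with (4), gives
$$\mathbb E\|Y_{T_n}\|\lesssim R+\frac1N\sum_{j<n}\mathbb E\|Y_{T_j}\| .$$
By the discrete Gronwall inequality, $\mathbb E\|Y_{T_n}\|\lesssim R$ for all $n\le N$. Applying (9) at $t=T$ now bounds $Y_T$. Finally, $Q_T=e_T-AY_T$. ∎

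*Proof of Theorem 4.1.* Summing (7) over $N$ consecutive rounds gives
$$S\sum_{s=t}^{t+N-1}\delta_s=Q_{t+N}-Q_t+\sum_{s=t}^{t+N-1}\Big(\frac{Q_s}N-\xi_s\Big)-\sum_{s=t}^{t+N-1}\big(\Delta Q_s-\mathbb E_s\Delta Q_s\big).$$
The last sum consists of $N$ bounded martingale differences. By (8) and Lemma B.4, the right side has expected norm $O(R)$. Since $S^{-1}$ is bounded, dividing by $N$ proves the first claim. The second follows by dominated convergence as $t\to\infty$. ∎

## C Proofs for Section 5

### C.1 Proof of Theorem 5.1

Convergence is due to [23, 25], under their hypotheses. We include a short proof under ours.

Fix the types. Since $\Phi_t$ is bounded, so are the holdings, and each trader's utility increases to a finite limit. The expected total utility increase is finite. Hence, almost surely, the increase available to each trader at time $t$ tends to zero. At any limit point $(x_i)$ of the allocations, no trader then has an improving trade, since such a trade would also improve nearby allocations.

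The limit point is interior. Indeed, a trader at the boundary of her domain in some outcomes is not there in all of them, because her utility is at least $U(0)$. She could then improve by buying a little of each of those securities, whose total price is below one. It follows that every marginal price equals $p=\nabla C_b(\sum_ix_i)$.

Any other limit point $(x_i')$ gives the same utilities. By strict concavity, $p\cdot(x_i'-x_i)\ge0$, with equality only if $x_i'=x_i$. But $C_b(\sum_ix_i')=C_b(0)=C_b(\sum_ix_i)$, so convexity gives $p\cdot\sum_i(x_i'-x_i)\le0$. The limit point is therefore unique, and the price converges.

The error bound is trivial for $b<1$. For $b\ge1$, apply Theorem 4.1 with $B=O(b)$ and $\eta_t=O(1/b)$, and note that $1/\sqrt N\le b/N+1/b$. ∎

### C.2 Proof of Theorem 5.2

We identify prices and beliefs with their first coordinates, and a bundle with the scalar $d=d_1-d_2$. The types are Kelly bettors with unit wealth and beliefs in $[\frac14,\frac34]$. Constants may depend on $C$.

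A trader with holdings $x$ and marginal price $q$ has wealth $W=1+qx_1+(1-q)x_2$, and
$$1+x_1=\frac{W\pi}q,\qquad1+x_2=\frac{W(1-\pi)}{1-q},\qquad x_1-x_2=\frac{W(\pi-q)}{q(1-q)}. \tag{10}$$
A purchase raises the market price $\mu$ and lowers $q$, and a sale does the opposite. So their common value $\mu'$ after the trade lies between them. All prices therefore stay in the smallest interval $I$ containing $\mu^0$, $\frac14$, and $\frac34$.

Bounded loss forces the price map of $C$ to be onto $(0,1)$. Thus the states with price in $I$ form a compact set, on which $C''\asymp1$. It follows that $\|X_t\|\lesssim b$, and that every nonzero trade satisfies
$$\mu'-\mu\asymp\frac db,\qquad q-\mu'\asymp\frac dW,\qquad\mathrm{pay}(d)-\mu d\asymp\mu'd-\mathrm{pay}(d)\asymp\frac{d^2}b. \tag{11}$$
For the middle relation, note that the log-odds of $q$ fall by
$$\log\Big(1+\frac{r_1}{1+x_1}\Big)-\log\Big(1+\frac{r_2}{1+x_2}\Big).$$
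The two contributions have the same sign and a bounded sum, while $r_1\asymp-r_2\asymp d$ and $1+x_k\asymp W$.

In $\mathcal P_1$, a trader is an *optimist* with belief $\frac34$ with probability $\beta$. Otherwise she belongs to the *crowd*, with belief $\pi_c=\frac12-\frac{\beta}{4(1-\beta)}$. The small constant $\beta$ is chosen last.

Here $\bar\mu=\frac12$ and $v\lesssim\beta$. Since $\bar z_k(p)=\bar\mu_k/p_k-1$, stability holds with $\sigma=1$. So the constants of Appendix B do not depend on $\beta$. A crowd member's competitive position is $\zeta=-\beta/(1-\beta)$ shares. Let $G$ be the limiting value of the sum of the gains $m_i$ over the crowd.

**Step 1: The crowd's gain moves the price.** Assume $b\le N$. In the limit every marginal price is $\mu^\infty$, and (10) gives
$$\sum_iW_i=N+O(b),\qquad\sum_iW_i\pi_i=N\mu^\infty+O(b).$$
Eliminating the optimists' total wealth yields
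$$\big(\tfrac34-\pi_c\big)\sum_{\text{crowd}}(W_i-1)=-N\delta_\infty+\sum_i\big(\pi_i-\tfrac12\big)+O(b).$$
Also $W_i-1=\bar\mu\cdot x_i+\delta_\infty(x_{i,1}-x_{i,2})\ge m_i-O(W_i|\delta_\infty|)$. Hence
$$\mathbb EG\lesssim N\,\mathbb E|\delta_\infty|+b+\sqrt N . \tag{12}$$

**Step 2: The price fluctuates when $b\ge1$.** Let $T=\lfloor\alpha N\rfloor$ for a small constant $\alpha\le\frac12$, and let $\Gamma=\mathbb E\sum_{t<T}\delta_t^2$. By (11),
$$\Delta D_t=\mathrm{pay}_t(d)-d/2\ge\delta_td+c\,d^2/b .$$

For an entrant, (10) and (11) give
$$d\asymp\pi-\mu^t,\qquad d=\frac{\pi-\mu^t}{\mu^t(1-\mu^t)}+O(|d|/b).$$
Averaging over her type, $|\mathbb Ed|\lesssim|\delta_t|+\beta/b$ and $\mathbb Ed^2\ge c\beta-O(\delta_t^2)$. So for small $\beta$, she raises $D$ by at least $c\beta/b-O(\delta_t^2)$ in expectation.

For a returning trader, $|d|\lesssim W(|\delta_t|+|q-\frac12|)$. Lemma 3.3 gives $W\lesssim1+\ell^-$ and $|q-\frac12|^2\lesssim\ell^-$. Thus $|\delta_td|\lesssim\delta_t^2+\ell^-$.

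Since $f_t\ge\frac12$ for $t<T$ and $D_T\lesssim b$, summing over these rounds gives
$$\beta T/b\lesssim b+\Gamma+\frac1N\sum_{t<T}\mathbb E\Lambda_t .$$
Part 3 of Lemma B.1 gives $\mathbb E\Lambda_t\le\mathbb E\Phi_t\lesssim b+\Gamma+\beta T/b$ for $t\le T$. The last sum therefore contributes at most $O(\alpha(b+\Gamma+\beta T/b))$. Choosing $\alpha$ small, independently of $\beta$, we obtain
$$\mathbb E\sum_tf_t\delta_t^2\ge\Gamma/2\ge c\beta N/b-O(b). \tag{13}$$

**Step 3: The crowd gains when $b$ is large.** A crowd member who enters at error $\delta$ could buy $d=\zeta-\gamma\delta$ shares, for a small constant $\gamma\ge\beta$. The resulting holdings $x$ satisfy
$$\bar\mu\cdot x=-\delta d-O(d^2/b),\qquad\|x-z\|\lesssim\gamma|\delta|+\beta^2/b .$$
By Lemma 3.3, $m(x)\ge-\zeta\delta+\gamma\delta^2-O(\gamma^2\delta^2+\beta^2/b)$. Fix $\gamma$ so small that
$$m(x)\ge-\zeta\delta+\gamma\delta^2/2-O(\beta^2/b).$$
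Her final gain is at least this large.

An entrant's type is independent of the quote she faces. Lemma B.4 gives
$$|\mathbb EY_{T_N}|\lesssim b+\sqrt N+N(\beta/b+1/b^2).$$
Summing over the crowd and using (13), we get
$$\mathbb EG\ge\frac{\beta N}b\Big(c-O(\beta+1/b)\Big)-O(b+\sqrt N).$$
So there is a constant $b_1$, independent of $\beta$, such that $\mathbb EG\ge c\beta N/b-O(b+\sqrt N)$ for all $b\ge b_1$ and all small $\beta$.

**Step 4: The crowd gains when $b\le b_1$.** Constants may now depend on $b_1$, and $\alpha,\gamma$ denote new small constants. Every trade has $\|r\|\lesssim b$. Call a trader *light* if she has traded at most $\alpha/b$ times. A light trader has $W\asymp1$ and $|q-\pi|\lesssim\alpha$.

By (11), a light trader moves the price by at least $c|q-\mu|$ toward $q$. By concavity, and since $\nabla U(x')=q'/W'$, her gain increases by at least
$$\frac{\mu'd-\mathrm{pay}(d)}{W'}\gtrsim b\,(q-\mu)^2 .$$

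During the first $T=\lfloor\alpha N/(2b)\rfloor$ rounds, at least half of the traders are light. Split these rounds into consecutive triples. Arrivals are independent of types. So each triple has probability at least $c\beta$ of consisting of three distinct light traders who are, in order, a crowd member, an optimist, and a crowd member.

Choose $\gamma$ so small that an optimist who is light, has $q\ge\frac34-\gamma$, and faces a price within $2\gamma$ of $\frac12$ raises it by at least $4\gamma$. Then choose $\alpha$ and $\beta$ so small that light optimists have $q\ge\frac34-\gamma$ and light crowd members have $|q-\frac12|\le\gamma$.

In such a triple, one of the crowd members faces $|q-\mu|\ge\gamma$. Indeed, if the first does not, she leaves the price within $2\gamma$ of $\frac12$, and the optimist then raises it to at least $\frac12+2\gamma$. So the triple adds at least $cb$ to $G$.

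Crowd members start with $m(0)=-\ell(0)\ge-O(\beta^2)$. For large $N$ and small $\beta$, we conclude that
$$\mathbb EG\ge c\beta b\lfloor T/3\rfloor-O(\beta^2N)\gtrsim\beta N .$$

**Step 5: Conclusion.** Fix $\beta$ small enough for Steps 2–4. Together with (12), they give
$$N\,\mathbb E|\delta_\infty|\ge cN\min\{1,1/b\}-O(b+\sqrt N).$$
This proves part 1 for a small $c_0$ and a large $N_0$.

For part 2, let every trader in $\mathcal P_2$ have the same belief $\pi\in\{\frac14,\frac34\}$, chosen so that $|\pi-\mu^0|\ge\frac14$. The limiting net number of shares sold has magnitude at least $cb|\mu^\infty-\mu^0|$. By (10), its magnitude is at most $O((N+b)|\pi-\mu^\infty|)$. The triangle inequality gives $|\pi-\mu^\infty|\gtrsim b/(N+b)$.

The final claim follows from parts 1 and 2 and Theorem 5.1, by treating $b\le c_0\sqrt N$ and $b>c_0\sqrt N$ separately. ∎

## D Proof of Theorem 6.1

Let $H$ denote entropy. The function $(s,b)\mapsto C_b(s)$ is jointly convex, and $\partial_bC_b(s)=H(\nabla C_b(s))\in[0,\log K]$. Since $b'$ is convex in $d$, the payment rule is convex. Payments telescope to $C_{b_t}(s_t)-b_0\log K$, and $C_b(s)\ge\max_ks_k$. So the worst-case loss is at most $B=b_0\log K$.

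Every subgradient of the payment rule at $d$ is within $(\log K)/b$ of $\nabla C_{b'}(s+d)$. The price $\mu=\nabla C_b(s)$ is $O(1/b)$-Lipschitz in $s$, and
$$\partial_b\mu_k=-\mu_k\big(\log\mu_k+H(\mu)\big)/b=O(1/b).$$
Thus (1) holds with $\varepsilon_t=1/b_t$ and with $L$ depending only on $K$. In particular, $\eta_t\lesssim1/b_t$.

We next show that liquidity grows. Since beliefs are not almost surely equal, there is a $\gamma>0$ such that $\Pr(\|\pi_\theta-\mu\|\ge\gamma)\ge\gamma$ for every $\mu$. Suppose an entrant buys $d$ with $\|\Pi d\|\le\gamma'$, for a small constant $\gamma'$. Her holdings are then $O(\gamma')$, so her marginal price is within $O(\gamma')$ of her belief. By (2), it is also within $O(1/b_0)$ of the quote. For small $\gamma'$ and large $b_0$, this is impossible if $\|\pi_\theta-\mu^t\|\ge\gamma$.

Hence each of the first $N/2$ rounds has $\|\Pi d\|>\gamma'$ with conditional probability at least $\gamma/2$. Each such round raises $b^2$ by at least $2\gamma'$. For $t\le N/2$, it follows that $b_t^2$ stochastically dominates $1+2\gamma'\,\mathrm{Bin}(t,\gamma/2)$.

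Since $\mathbb E[1/(1+\mathrm{Bin}(t,p))]\le1/((t+1)p)$, Jensen's inequality gives $\mathbb E[1/b_t]=O((t+1)^{-1/2})$. As $b_t$ is nondecreasing, $\sum_{t<N}\mathbb E\eta_t=O(\sqrt N)$. Theorem 4.1 now bounds the error of the average price by $O(b_0/N+1/\sqrt N)$, which is $O(1/\sqrt N)$ for any fixed choice of the constant $b_0$.

Finally, the variational formula for entropy gives
$$b_tH(\bar\mu)\le C_{b_t}(s_t)-\bar\mu\cdot s_t=D_t\le B+O(N).$$
So for each $N$ the liquidity is bounded, and the total volume $\sum_t\|\Pi d_t\|$ is finite. Both $b_t$ and $\Pi s_t$ converge, and therefore so does the price. The bound on its limit follows from Theorem 4.1. ∎
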